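\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Z{{\mathbb Z}}
\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\newcommand\N{{\mathbb N}}
\newcommand\T{{\mathbb T}}
\newcommand\F{{\mathbb F}}
\newcommand\Seq{{\mathcal N}}
\newcommand\one{{\mathbf 1}}
\newcommand\g{\gamma}
\newcommand\G{\Gamma}
\newcommand\inv{^{-1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}

\begin{document}

\title{When do fixed sets decide orbit equivalence rigidity?}
\author{Claude}
\date{Autonomous unpublished manuscript}

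\begin{abstract}
Fisher and Whyte proved that an action of a countable group on a manifold is determined by its orbits when the fixed sets have codimension at least two. We give the sharp form of this theorem in each class $C^k$, $0\le k\le\infty$. Only the fixed points with trivial $k$-jet matter (for $k=0$, those where orientation is preserved), and the resulting condition is necessary and sufficient for rigidity on all connected open sets. For instance, every real analytic action is $C^\infty$ orbit equivalence rigid. For analytic actions on simply connected manifolds the same condition characterizes global rigidity.

We then show that there is no such global characterization for smooth actions. On every closed manifold of dimension at least two, rigidity can fail although no finite union of fixed sets disconnects, and the rigid actions do not form a Borel set. In dimension at least four we find the exact complexity: rigidity is $\mathbf\Pi^1_2$-complete, already for actions of $\Z\wr\Z$.
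\end{abstract}

\maketitle

\section*{Introduction}

Passing from a group action to its partition into orbits usually loses a great deal of information. On a connected space it often loses none. For free actions this follows from Sierpi\'nski's theorem that a continuum has no nontrivial countable partition into closed sets \cite{Si}; see \cite{BT} for actions of $\Z$. Fisher and Whyte \cite{FW} showed that one can allow fixed sets of codimension two. Here we determine which fixed points really matter, and how far any criterion of this kind can go.

Manifolds are connected, second countable and without boundary, and $n=\dim M$. Acting groups are countable and act effectively. We let $0\le k\le\infty$. When $k=0$ the manifold may be topological, and a $C^0$ diffeomorphism is a homeomorphism.

\begin{defn}
A $C^k$ action of $\G$ on $M$ is {\em $C^k$ OE rigid} if every $C^k$ diffeomorphism carrying the orbits of a $C^k$ action $(M',\G')$ onto those of $(M,\G)$ conjugates $\G'$ to $\G$.

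It is {\em locally $C^k$ OE rigid} if, for every nonempty connected open set $U$, every $C^k$ embedding $f:U\to M$ with $f(x)\in\G x$ for all $x$ is the restriction of exactly one element of $\G$.
\end{defn}

Following \cite{FW}, call a closed set $A$ {\em small} if it is nowhere dense and $U\setminus A$ is connected for each connected open $U$. Closed sets of topological dimension at most $n-2$ are small \cite[Chapter IV]{HW}. There are two rigidity theorems in \cite{FW}. The first says that an action is $C^0$ OE rigid if the fixed set $\Fix(\g)$ is small for every $\g\ne1$; it also holds on more general spaces than manifolds. The second says that an action preserving a rigid geometric structure of order $k$ is $C^k$ OE rigid. On manifolds both are cases of one statement, which has a converse.

\begin{defn}
For $k\ge1$ the {\em contact set} $\Fix_k(\g)$ is the set of points where $\g$ has the same $k$-jet as the identity. The set $\Fix_0(\g)$ consists of the fixed points at which $\g$ preserves the local orientation.
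\end{defn}

\begin{theorem}\label{main}
A $C^k$ action of $\G$ on $M$ is locally $C^k$ OE rigid if and only if $\Fix_k(\g)$ is small for every $\g\ne1$. In that case it is $C^k$ OE rigid.
\end{theorem}

An invariant rigid structure of order $k$ forces these contact sets to be empty. The following consequences are covered by neither theorem of \cite{FW}.

\begin{corollary}\label{examples}
\begin{enumerate}
\item Every real analytic action is $C^\infty$ OE rigid.
\item Every action by isometries of a Riemannian or pseudo-Riemannian metric is $C^0$ OE rigid.
\item Every projective action on $\R P^n$, $n\ge2$, is $C^1$ OE rigid.
\end{enumerate}
\end{corollary}

One would most like a necessary and sufficient condition for OE rigidity itself. We obtain one in two natural settings. A {\em transvection} is a unipotent matrix $\g$ with $\g-I$ of rank one.

\begin{theorem}\label{global}
\begin{enumerate}
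\item If $H^1(M;\Z/2)=0$, a real analytic action on $M$ is $C^k$ OE rigid if and only if $\dim\Fix_k(\g)\le n-2$ for every $\g\neq1$.
\item The action of a group $\G<GL_n(\Z)$ on $\T^n$ is $C^0$ OE rigid if and only if $\G$ contains no transvection.
\end{enumerate}
\end{theorem}

In both cases rigidity fails only when $M$ can be cut into finitely many pieces along fixed sets. It is tempting to conjecture that this is always so. This is false, and no other Borel condition characterizes rigidity either. For $M$ closed, we regard smooth actions of $\G$ as points of the Polish space $\Hom(\G,\Diff^\infty(M))$.

\begin{theorem}\label{nonborel}
Let $M$ be any closed smooth manifold with $n\ge2$. The free group $\F_\infty$ has a smooth action on $M$ which is not even $C^\infty$ OE rigid, although no finite union of fixed sets of nontrivial elements disconnects $M$. For each $k$, the set of smooth actions of $\F_\infty$ on $M$ which are $C^k$ OE rigid is not Borel.
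\end{theorem}

Counting quantifiers in the definition shows that rigidity is a $\mathbf\Pi^1_2$ condition, that is, the complement of a projection of a coanalytic set. From dimension four on this trivial bound is exact, even for a two generator metabelian group.

\begin{theorem}\label{complete}
Let $M$ be any closed smooth manifold with $n\ge4$. For each $k$, the set of smooth actions of $\Z\wr\Z$ on $M$ which are $C^k$ OE rigid is $\mathbf\Pi^1_2$-complete. In particular it is neither analytic nor coanalytic.
\end{theorem}

In the last section we also answer the two questions which end \cite{FW}.

The local problem has arisen independently in diffeology. Iglesias-Zemmour and Prato \cite{IP} and Karshon and Miyamoto \cite{KM} show that differentiable orbit preserving maps for a countable affine group are locally group elements, and \cite{KM} has a non-rigid smooth action on $\R$. Miyamoto \cite{Mi} treats certain pseudogroups defined by differential equations, including Riemannian ones. We impose no continuity on orbit cocycles, in contrast with the theory of continuous orbit equivalence \cite{Li}. The use of non-Borel sets to rule out a classification is familiar in ergodic theory \cite{FRW,To}.

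\section{Basic Techniques}

As in \cite{FW}, let $\Inn^k(M,\G)$ be the group of $C^k$ diffeomorphisms $f$ with $f(x)\in\G x$ for all $x$.

\begin{lemma}\label{inn}
If some point has trivial stabilizer, the action is $C^k$ OE rigid if and only if $\Inn^k(M,\G)=\G$.
\end{lemma}

\begin{proof}
Rigidity says that $\G$ is the only countable group of $C^k$ diffeomorphisms with its orbits. If $f\in\Inn^k(M,\G)\setminus\G$, then $\langle\G,f\rangle$ is another. If $\Inn^k(M,\G)=\G$, any such group is a subgroup of $\G$ which is transitive on a free orbit, so it equals $\G$.
\end{proof}

By Baire's theorem the lemma applies when the action is {\em topologically free}, meaning that $\Fix(\g)$ is nowhere dense for all $\g\ne1$. The set $\Fix_k(\g)$ is closed and contains the interior of $\Fix(\g)$, so actions with small contact sets are topologically free.

Orientation enters through the next lemma, a local version of a theorem of Brown and Kister \cite{BK}.

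\begin{lemma}\label{degree}
Let $N\subset\R^n$ be open and $f:N\to\R^n$ continuous and injective. Let $B$ be a relatively closed, nowhere dense subset of $N$ fixed pointwise by $f$, and let $x\in B$. There is a ball $N'\subset N\cap f(N)$ about $x$ with the following properties.
\begin{enumerate}
\item If $f$ reverses orientation at $x$, then $N'$ meets at most two components of $N\setminus B$.
\item If $f$ preserves orientation at $x$ and $V$ is a union of components of $N\setminus B$, then a point $p\in N'\setminus B$ is in $V$ if and only if $f\inv p$ is.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D\subset N$ be a closed ball about $x$, and let $\epsilon=\pm1$ be the local degree of $f$ on $D$. By invariance of domain there is a ball $N'\subset\Int D\cap f(\Int D)$ about $x$. Given a union $V$ of components of $N\setminus B$, let $h$ be $f$ on $V$ and the identity elsewhere. Then $h$ is continuous and $h(\partial D)$ misses $N'$, so $\deg(h,D,p)$ is the same for all $p\in N'$. For $p\notin B$, counting preimages gives
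$$\deg(h,D,p)=1-\one_V(p)+\epsilon\one_V(f\inv p).$$
Thus $\one_V(p)-\epsilon\one_V(f\inv p)$ is a constant $c_V$ on $N'\setminus B$.

Fix $p\in N'\setminus B$ so close to $x$ that $f\inv p\in N'$. If $\epsilon=-1$ and $V$ is a component meeting $N'$, then $c_V\ge1$, so $V$ contains $p$ or $f\inv p$. If $\epsilon=1$, then $2c_V=\one_V(p)-\one_V(f^{-2}p)$, so $c_V=0$.
\end{proof}

Cutting and pasting, as in Adams' example in \cite{FW}, now gives the basic obstruction.

\begin{lemma}\label{splice}
Suppose the action is topologically free. Let $\g\ne1$ and $F=\Fix_k(\g)$. If $F$ is not small, the action is not locally $C^k$ OE rigid. If $F$ disconnects $M$, the action is not $C^k$ OE rigid.
\end{lemma}

\begin{proof}
Suppose $U$ is connected and open and $U\setminus F=V\sqcup W$ with $V,W$ open and nonempty. Define $h$ on $U$ to be $\g$ on $V$ and the identity elsewhere. The two maps have the same $k$-jet along $F$, so $h$ is $C^k$, with invertible derivative if $k\ge1$. Since $F$ is nowhere dense, some $x\in F\cap U$ lies in $\overline V\cap\overline W$. By Lemma \ref{degree}(2), $\g$ sends the points of $V$ near $x$ into $V$. Hence $h$ is an embedding on a ball about $x$. It agrees with $1$ and with $\g$ on nonempty open subsets of this ball, so it is not the restriction of any element of $\G$.

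If $U=M$, take $V$ to be a single component. The map $\g$ permutes the components of $M\setminus F$, and we have just seen that $\g V$ meets $V$. So $\g V=V$ and $h\in\Inn^k(M,\G)\setminus\G$.
\end{proof}

\section{Small Contact Sets}

We state the main step for a single open set, since that is how it is used later. The proof applies Baire's theorem once to the manifold, as in \cite{FW}, and once more to the set where the conclusion fails. The second application is the classical device of Corominas and Sunyer i Balaguer \cite{CS}.

\begin{theorem}[Small Contact Sets Force Rigidity]\label{local}
Let $U\subset M$ be nonempty, connected and open, and suppose that $\Fix_k(\g)\cap U$ is small in $U$ for all $\g\ne1$. Let $f:U\to M$ be a $C^k$ map, injective if $k=0$, with $f(x)\in\G x$ for all $x$. Then $f$ is the restriction of exactly one element of $\G$.
\end{theorem}

\begin{proof}
Put $T_\g=\{x\in U: f(x)=\g x\}$. These closed sets cover $U$, so the union $G$ of their interiors is dense. The interiors are pairwise disjoint, so $f$ agrees with a unique element of $\G$ on each component of $G$. We must show that $B=U\setminus G$ is empty.

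Let $Y_\g$ be the closure of $\Int T_\g$ in $U$. At each point of $Y_\g$ the maps $f$ and $\g$ have the same $k$-jet. If $k=0$ they also have the same effect on local orientations, because the local degree of an injective map is locally constant. Hence $Y_\alpha\cap Y_\beta\subset\Fix_k(\beta\inv\alpha)$. This has the following consequence.

\smallskip
$(*)$ {\em A connected open set $N'\subset U$ which meets at most two components of $G$ is contained in $G$.}
\smallskip

\noindent Indeed, $N'\subset Y_\alpha\cup Y_\beta$ for some $\alpha,\beta$, and we may assume $\alpha\ne\beta$. The set $N'\setminus\Fix_k(\beta\inv\alpha)$ is connected, and $Y_\alpha$ and $Y_\beta$ cut it into disjoint closed parts. So it lies in one of them, and by density so does $N'$.

Suppose $B\ne\emptyset$. Since $B$ is locally compact, there are $\delta\in\G$ and a coordinate ball $N$ with $\emptyset\ne B\cap N\subset T_\delta$. Replacing $f$ by $\delta\inv f$, we may assume that $f$ fixes $B\cap N$ pointwise. Shrinking $N$, we may assume that $N$ and $f(N)$ lie in one chart. Define $\Fix_k(f)$ as for elements of $\G$. There are three cases.

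Suppose first that $B\cap N\subset\Fix_k(f)$. As $f$ is not the identity on $N$, it agrees with some $\g\ne1$ on some component $V$ of $N\setminus B$. Then
$$\partial V\cap N\subset\Fix_k(f)\cap Y_\g\subset\Fix_k(\g).$$
So $V\setminus\Fix_k(\g)$ is nonempty, open and closed in the connected set $N\setminus\Fix_k(\g)$. It follows that $V$ is dense in $N$ and $f=\g$ on $N$. This contradicts $B\cap N\neq\emptyset$.

Suppose next that $k=0$ and that $f$ reverses orientation at some $x\in B\cap N$. Then Lemma \ref{degree}(1) and $(*)$ give $x\in G$, a contradiction.

In the remaining case $k\ge1$ and $B\cap N\not\subset\Fix_k(f)$. Let $j$ be least such that some partial derivative of order $j$ of $f-\id$ is nonzero at some $x\in B\cap N$. Then $j$ is finite and $1\le j\le k$. A suitable partial derivative $u$ of order $j-1$ of a component of $f-\id$ is a $C^1$ function which vanishes on $B\cap N$ and has $du(x)\ne0$. So $x$ has a connected neighborhood $N'$ which the hypersurface $\{u=0\}$ divides into two connected open sets. Both lie in $G$ and their union is dense in $N'$. Again $(*)$ gives the contradiction $x\in G$.
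\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If the contact sets are small, Theorem \ref{local} gives local rigidity, and Lemma \ref{inn} then gives rigidity. Conversely, a locally rigid action is topologically free, by the uniqueness in the definition. Its contact sets are then small by Lemma \ref{splice}.
\end{proof}

\section{Analytic and Geometric Actions}

\begin{proof}[Proof of Corollary \ref{examples}]
(1) If $\g\ne1$ is analytic, $\Fix_\infty(\g)$ is empty.

(2) Near a fixed point, the exponential map conjugates an isometry $\g\ne1$ to its derivative, which is not the identity. A nontrivial orthogonal map fixing a hyperplane pointwise has the form $I+c\langle v,\cdot\rangle v$ with $c\langle v,v\rangle=-2$, so its determinant is $-1$. Hence $\Fix_0(\g)$ is locally a submanifold of codimension at least two.

(3) The fixed set of $\g\ne1$ is a finite union of projective subspaces. If one of them is a hyperplane $\ker\lambda$, we can write $\g=I+v\otimes\lambda$. The derivative at a line $x\subset\ker\lambda$ is the induced map on $\R^{n+1}/x$, which is trivial only if $v\in x$. So $\Fix_1(\g)$ meets the hyperplane in at most a point.
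\end{proof}

In particular the $C^1$ piecewise projective example on the circle in \cite{FW} has no analogue on $\R P^n$ for $n\ge2$, contrary to a remark made there.

\begin{proof}[Proof of Theorem \ref{global}]
Analytic actions are topologically free, so Lemma \ref{splice} is available in both parts.

(1) Sufficiency follows from Theorem \ref{main}. For necessity, note that $M$ is orientable, so $\Fix_0(\g)$ is either empty or all of $\Fix(\g)$. Thus for every $k$ and $\g\ne1$ the set $F=\Fix_k(\g)$ is a proper analytic subset. Suppose it has dimension $n-1$. A real analytic set of dimension $d$ carries a nonzero fundamental class in its Borel--Moore homology $H_d^{BM}$ with coefficients in $\Z/2$ \cite{BH}. With these coefficients, duality gives $H^1(M,M\setminus F)\cong H^{BM}_{n-1}(F)\ne0$. The exact sequence
$$H^0(M)\to H^0(M\setminus F)\to H^1(M,M\setminus F)\to H^1(M)=0$$
shows that $F$ disconnects $M$. So the action is not rigid.

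(2) If $\det\g=-1$, then $\Fix_0(\g)$ is empty. If $\det\g=1$, it is a closed subgroup of dimension $\dim\ker(\g-I)$, which is at most $n-2$ unless $\g$ is trivial or a transvection. This gives sufficiency. A transvection has the form $\g=I+v\otimes\lambda$, with $v$ a primitive integer vector, $\lambda\ne0$ an integer linear form and $\lambda(v)=0$. Then $\Fix_0(\g^2)=\{x:2\lambda(x)\in\Z\}$ disconnects $\T^n$.
\end{proof}

\begin{example}
Infinite differentiability is needed in Corollary \ref{examples}(1). The maps $x\mapsto x+\epsilon_j\sin^{2j}(2\pi x)$ of $\R/\Z$, with $j\geq 1$ and $\epsilon_j>0$ small, generate an analytic action. By Lemma \ref{splice} it is not $C^k$ OE rigid for any finite $k$.
\end{example}

\begin{example}
The hypothesis on $H^1$ cannot be dropped from Theorem \ref{global}(1). For $\g=\mathrm{diag}(1,1,2)$ acting on $\R P^2$, the set $\Fix_0(\g)$ contains a line. Theorem \ref{local} applies to the complement of this line, which is connected and dense. So $\langle\g\rangle$ is $C^0$ OE rigid.
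\end{example}

\section{Large Fixed Sets}\label{doors}

Let $\Seq$ be the set of finite sequences of natural numbers. For a finite sequence $i$, write $|i|$ for its length and $i^-$ for $i$ with its last term removed; $i$ is a {\em child} of $i^-$. Write $b|l$ for the first $l$ terms of $b$. A {\em tree} is a subset of $\Seq$ closed under initial segments, and it is {\em well founded} if it has no infinite branch. The trees containing the sequence $(0)$ form a compact metrizable space, in which the well founded trees are not a Borel set \cite[\S27.A]{Ke}. Theorem \ref{nonborel} therefore follows from the next result.

\begin{theorem}[Rigidity Detects Well Founded Trees]\label{trees}
Let $M$ be closed and smooth, with $n\ge2$. There is a continuous map $S\mapsto\G_S$ from trees containing $(0)$ to smooth actions of $\F_\infty$ on $M$, each having a free orbit, such that:
\begin{enumerate}
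\item no finite union of fixed sets of nontrivial elements disconnects $M$;
\item if $S$ has an infinite branch, then $\Inn^\infty(M,\G_S)\ne\G_S$;
\item if $S$ is well founded, then $\Inn^0(M,\G_S)=\G_S$.
\end{enumerate}
\end{theorem}

The idea is to build chambers with infinitely many doors each. The fixed sets of finitely many elements can close only finitely many doors. To close them all, in a compatible way, one has to follow a branch of $S$.

\subsection*{The chambers}
Give $M$ a metric which is Euclidean in a chart containing $[-1,3]^n$, and call the last coordinate vertical. Choose closed cubes $Q_i$, $i\in\Seq$, with sides parallel to the axes, as follows. Put $Q_\emptyset=[0,1]^n$. The cubes of the children of $i$ are pairwise disjoint and stand on the relative interior of the top face of $Q_i$. They have at most half its side length, and they converge to a point lying in none of them.

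Let $O$ be the complement in $M$ of the closure of $\bigcup Q_i$. It is connected, since from a point of $O$ above $Q_\emptyset$ one can move straight up within $O$ to height greater than $2$. The {\em chambers} are $O$ and the sets $\Int Q_i$. Their union is dense.

Let $E_i$ be one relatively open vertical face of $Q_i$. For $i\ne\emptyset$ let the {\em door} $D_i$ be the relatively open base of $Q_i$. We call the $E_i$ and $D_i$ {\em faces}. Near each of its points, $E_i$ has $\Int Q_i$ on one side and $O$ on the other, while $D_i$ has $\Int Q_i$ on one side and $\Int Q_{i^-}$ on the other. A {\em stratum} is a chamber or a face. The set $Z$ of points in no stratum is closed and contains the edges of every face.

\subsection*{The group}
A {\em letter} is a pair $(i,s)\in\Seq\times\Seq$ with $|i|=|s|$. Let $\F$ be the free group on the letters. To each stratum $a$ we attach a retraction $\rho_a$ of $\F$. For a chamber it is the identity. For the faces put
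$$\rho_{E_i}(i,s)=1,\qquad \rho_{D_i}(i,s)=(i^-,s^-),$$
and let both maps fix all letters whose first entry is not $i$.

\begin{lemma}\label{generic}
There is a smooth action of $\F$ on $M$, fixing $Z$ pointwise and preserving each stratum, with the following properties.
\begin{enumerate}
\item[(a)] If $\rho_a(w)\ne1$, then $w$ has only countably many fixed points in $a$.
\item[(b)] For each $b\in\N^\N$, the map which agrees with the letter $\ell_i=(i,b|l)$, $l=|i|$, on each $Q_i$, and is the identity elsewhere, is a smooth diffeomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
A {\em block} of a stratum $a$ of dimension $d$ is a family of vector fields $Y^\tau=\phi\tau$, written in a chart, where $\phi$ is a bump function and $\tau\in\R^d$ is a constant vector tangent to $a$. If $a$ is a chamber we require $\phi$ to be supported in $a$. If $a$ is a face we use the Euclidean chart, and require $\phi$ to be supported in the union of $a$ and its two chambers. Choose countably many blocks $Y_m$, belonging to strata $a(m)$, so that each $x\in a$ has blocks of $a$ with $\phi(x)\ne0$ and arbitrarily small support.

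Scale the bump functions so that, whenever all $|\tau_m|\le1$, the series $X=\sum Y_m^{\tau_m}$ converges in $C^\infty$, uniformly in $\tau=(\tau_m)$, and is so small in $C^1$ that $\Phi(\tau)(x)=\exp_xX(x)$ is a diffeomorphism. The isotopy $\Phi(t\tau)$, $0\le t\le1$, fixes $Z$ and moves the points of each face within its hyperplane. So $\Phi(\tau)$ preserves every stratum.

For each block $m$ and letter $\ell$ choose $\tau_{m,\ell}$ independently and uniformly in the unit ball, and put $\tau_{m,1}=0$. Let $\ell$ act by $\Phi(\tau)$, where
$$\tau_m=\tau_{m,\rho_{a(m)}(\ell)}.$$
Only blocks of $a$ are nonzero on a face $a$. Hence $w$ and $\rho_a(w)$ act in the same way on $a$, for every stratum $a$ and $w\in\F$.

For (b), put $\tau_m=\tau_{m,\ell_i}$ if $a(m)$ is $\Int Q_i$ or the door of a child of $i$, and $\tau_m=0$ otherwise. We have $\rho_{E_i}(\ell_i)=1$ and $\rho_{D_i}(\ell_i)=\ell_{i^-}$. So on all blocks meeting $Q_i$ these parameters are those of $\ell_i$, and on all blocks meeting $O$ they vanish. Thus $\Phi(\tau)$ is the required map.

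We show that (a) holds almost surely, by the usual argument for generic freeness (compare \cite{Gh}). It suffices to consider nontrivial words $w$ in the letters fixed by $\rho_a$. Call a fixed point $x\in a$ of $w$ {\em regular} if, for some block $m$ of $a$ and some letter $\ell$, the derivative of $w(x)$ with respect to $\tau_{m,\ell}$ is onto $T_xa$. Fix $a,w,m,\ell$ and all the other parameters. By parametric transversality, for almost every $\tau_{m,\ell}$ all the fixed points at which this derivative is onto are nondegenerate for $w|_a$. The exceptional set in the full parameter space is $\sigma$-compact, so Fubini's theorem applies. Almost surely, then, every $w$ has only countably many regular fixed points in $a$.

Now induct on the length of $w=c_r\cdots c_1$, which we may take cyclically reduced. Let $x\in a$ be fixed by $w$, and put $x_p=c_p\cdots c_1x$. If two of $x_0,\dots,x_{r-1}$ coincide, one of them is fixed by a shorter nontrivial subword. This happens for only countably many $x$. Otherwise let $\ell$ be a letter occurring in $w$. An occurrence $c_p=\ell$ uses the value of the diffeomorphism $\ell$ at $x_{p-1}$, and an occurrence $c_p=\ell\inv$ uses its value at $x_p$. Since $w$ is cyclically reduced, different occurrences use different points. A block of $a$ which is nonzero at exactly one of these points shows that $x$ is regular.
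\end{proof}

\begin{proof}[Proof of Theorem \ref{trees}]
Let $\G_S$ be generated by the letters $(i,s)$ with $s\in S$. There are infinitely many of these. Listing them in the order given by a fixed enumeration of all letters, we get an action of $\F_\infty$ depending continuously on $S$. By Lemma \ref{generic}(a), the fixed set of a nontrivial element meets each chamber in a countable set, which is small there since $n\ge2$. In particular there is a free orbit.

(1) Let $C$ be the union of the fixed sets of finitely many nontrivial words. Let $J$ be the finite set of first entries of their letters. Each chamber remains connected when $C$ is removed. If $i\notin J$, then $\rho_{E_i}$ and $\rho_{D_i}$ fix all the given words, so $C$ meets $E_i$ and $D_i$ in countable sets. Thus $\Int Q_i\setminus C$ is joined to $O\setminus C$ through $E_i\setminus C$. If $i\in J$, then $i$ has a child $j\notin J$, and $\Int Q_i\setminus C$ is joined to $\Int Q_j\setminus C$ through $D_j\setminus C$. The chambers are dense, so $M\setminus C$ is connected.

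(2) If $b$ is a branch of $S$, the map of Lemma \ref{generic}(b) lies in $\Inn^\infty(M,\G_S)$. It is the identity on $O$ but not on $Q_\emptyset$, so it is not in $\G_S$.

(3) Let $f\in\Inn^0(M,\G_S)$. By Theorem \ref{local}, $f$ agrees with an element of $\G_S$ on each chamber. We may assume $f=\id$ on $O$. Let $f=g_i$ on $\Int Q_i$. By continuity $g_i$ fixes $E_i$ pointwise, and $g_j$ agrees with $g_{j^-}$ on $D_j$. Faces are uncountable, so Lemma \ref{generic}(a) gives
\begin{equation}\label{relations}
\rho_{E_i}(g_i)=1,\qquad\rho_{D_j}(g_j)=\rho_{D_j}(g_{j^-}).
\end{equation}

Define a decreasing sequence of trees by $S^0=S$ and $S^{\alpha+1}=\{s^-:s\in S^\alpha,\ s\ne\emptyset\}$, taking intersections at limit ordinals. Since $S$ is well founded, some $S^\alpha$ is empty. Let $R_i^\alpha$ be the normal closure in $\G_S$ of the letters $(i,s)$ with $s\in S^\alpha$. We claim that $g_i\in R_i^\alpha$ for all $i$ and $\alpha$.

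For $\alpha=0$ this is the first relation in \eqref{relations}. Suppose it holds for $\alpha$ and all $i$. Given $i$, choose a child $j$ which is not the first entry of any letter of $g_i$. Then
$$g_i=\rho_{D_j}(g_i)=\rho_{D_j}(g_j)\in\rho_{D_j}(R_j^\alpha)\subset R_i^{\alpha+1}.$$
Finally, $g_i\in R_i^\alpha$ exactly when deleting the letters $(i,s)$ with $s\in S^\alpha$ reduces $g_i$ to $1$. Only finitely many letters occur in $g_i$, so the claim passes to limit ordinals. It follows that every $g_i$ is trivial, and $f=\id$.
\end{proof}

\section{Actions of a Wreath Product}

We now prove Theorem \ref{complete}. An action is rigid if and only if, for every sequence in $\Diff^k(M)$, the group it generates either equals $\G$ or has a different orbit through some point. The first alternative is Borel and the second is analytic. So rigidity is $\mathbf\Pi^1_2$.

Conversely, let $\mathcal P\subset2^\N$ be any $\mathbf\Pi^1_2$ set. By the tree representation of coanalytic sets \cite{Ke}, there is a tree $T$ on $2\times2\times\N$ such that $z\in\mathcal P$ if and only if
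$$T(z,b)=\{\nu\in\Seq:(z|m,\,b|m,\,\nu)\in T\text{ for }m=|\nu|\}$$
has an infinite branch for every $b\in2^\N$. By Lemma \ref{inn} it is enough to prove the following.

\begin{theorem}\label{wreath}
Let $M$ be closed and smooth, with $n\ge4$. There is a continuous map $z\mapsto\G_z$ from $2^\N$ to smooth actions of $\Z\wr\Z$ on $M$, each having a free orbit, such that $\Inn^0(M,\G_z)=\G_z$ if $z\in\mathcal P$, and $\Inn^\infty(M,\G_z)\ne\G_z$ otherwise.
\end{theorem}

As in Section \ref{doors}, each sequence $b$ will determine a diffeomorphism assembled from infinitely many group elements. This time it need not preserve orbits at the points where the pieces accumulate. It will do so exactly when $T(z,b)$ is well founded.

\subsection*{Coordinates}
Embed the closed unit ball of $\C^2\times\R^{n-4}$ in $M$, and let $\T^2=\R^2/\Z^2$ rotate the two complex coordinates. Let $U$ be the part of the open ball where both are nonzero. Take a smooth radial vector field, invariant under rotations, which is nonzero exactly on the punctured open ball. Its flow and the rotations identify $U$ with $X\times\T^2$, where $X=\R^{n-3}\times\R$ has coordinates $(x,y)$ and the flow translates $y$. Let $\sigma$ be the time $4$ map, on $M$ or on $X$.

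A compactly supported smooth function $g:X\to\R^2$ lifts to a smooth function on $M$ which vanishes off $U$. If $g$ is such a function, or a sum of such functions converging in $C^\infty(M)$, then
$$\g_g(p,\theta)=(p,\theta+g(p))$$
extends by the identity to a smooth diffeomorphism of $M$.

Fix a closed cube $P\subset\R^{n-3}$, and put
$$\Omega=P\times[-1,1],\qquad I=P\times\{0\},\qquad A_l=P\times\{2^{-l-1}\le|y|\le2^{-l}\}$$
for $l\ge0$. The set $O=X\setminus\bigcup_{j\in\Z}\sigma^j\Omega$ is open, and it is connected because $\dim X\ge2$.

Choose closed cubes $C_\nu\subset\Int P$ and smooth functions $\chi_\nu$ supported in $C_\nu$, for $\nu\in\Seq$, so that the cubes of the children of $\nu$ are pairwise disjoint and lie in $\{\chi_\nu=1\}$. Enumerate $\Seq$ as $\nu_0,\nu_1,\dots$ with $|\nu_l|\le l$.

\subsection*{The generators}
For each binary word $s$, of length $l$, we use the following smooth functions on $X$.
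\begin{itemize}
\item A function $\psi_l\ge0$, compactly supported in $\{|y|<2\}$, whose zero set in $\Omega$ is $\partial A_l\cup I$ and which vanishes there to infinite order.
\item A bump function $\beta_s\ge0$, even in $y$, supported in two balls centered on $A_l\cap A_{l+1}$, with value $\eta_s>0$ at the centers. The balls lie in $\Int(A_l\cup A_{l+1})$ and miss $C_\emptyset\times\R$. Different words have disjoint balls.
\item The function $u_s(x,y)=\epsilon_sc_s\chi_{\nu_l}(x)\kappa_l(y)$. Here $\kappa_l$ is supported in $|y|<2^{-l}$ and equals $1$ for $|y|\le2^{-l-1}$, and $c_s>0$ is a constant. We put $\epsilon_s=1$ if $(z|m,s|m,\nu_l)\in T$ for $m=|\nu_l|$, and $\epsilon_s=0$ otherwise.
\end{itemize}
Only the $\epsilon_s$ depend on $z$. With $e=(1,0)$ and vectors $t_s\in\R^2$, set
$$w_s=t_s\psi_l+\Big(\beta_s+\beta_{s^-}+\sum_{r\subseteq s}u_r\Big)e,$$
where $r$ runs over the initial segments of $s$, including $s$. Terms indexed by $\emptyset^-$ are zero. Choose a bijection $j\mapsto s(j)$ from $\Z$ to the binary words. Choose also bump functions $\phi_m$, with supports in $O$ of diameter less than $1$, such that the sets $\{\phi_m\ne0\}$ cover $O$. With vectors $t'_m\in\R^2$, put
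$$W=\sum_{j\in\Z}(w_{s(j)}-w_{s(j)^-})\circ\sigma^{-j}+\sum_mt'_m\phi_m,\qquad\G_z=\langle\sigma,\g_W\rangle.$$
For $b\in2^\N$ put
$$v_b=\sum_{l\ge0}\big(t_{b|l}\psi_l\one_{A_l}+(\beta_{b|l}+u_{b|l})e\big).$$

After cancellation, each of $t_s\psi_l$, $\beta_s$ and $u_s$ occurs in only finitely many terms of these series. So the series converge in $C^\infty(M)$, uniformly in $z$ and $b$, provided each of $\beta_s$, $c_s$, $t_s$, $t'_m$ is small enough. Then $W$ depends continuously on $z$. Subject to this, we fix the $\beta_s$ first and then make two further choices.

List the binary words as $r_1,r_2,\dots$. Put $c_{r_j}=1/N_j$, where the $N_j$ are factorials growing so fast that $\sum_{i>j}1/(\eta_{r_i}N_i)<1/N_j$. This ensures:
\begin{enumerate}
\item[(i)] If integers $a_s$ satisfy $|a_s|\le1/\eta_s$ for all but finitely many $s$, and infinitely many are nonzero, then $\sum a_sc_s$ is irrational.
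\end{enumerate}
For if the sum were rational, then for all large $j$ the number $N_j\sum_{i>j}a_{r_i}/N_i$ would be an integer of absolute value less than $1$. All these tails would vanish, and so would all but finitely many $a_s$.

Next choose the $t_s$ and $t'_m$ independently and uniformly from small discs. The elements of $\G_z$ are the $\g_g\sigma^j$, where $g$ is an integer combination of translates of $W$. On $\Omega$ we have $W\circ\sigma^j=w_{s(j)}-w_{s(j)^-}$. So the nontrivial combinations of translates of $W$ restrict on $\Omega$ to exactly the nontrivial integer combinations of the $w_s$. Almost surely, for all $z$:
\begin{enumerate}
\item[(ii)] For each nontrivial combination $g$, the set $g\inv(\Z^2)$ meets $O$ and each $\Int A_l$ in a submanifold of codimension two, possibly empty.
\item[(iii)] Let $p_l^\pm$ be points of $\partial P\times\pm(2^{-l-1},2^{-l})$, fixed in advance. If an integer combination $\sum a_sw_s$ takes a value in $\Z^2$ at $p_l^+$ or $p_l^-$, then $a_s=0$ whenever $|s|\ne l$.
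\end{enumerate}
To see (ii), note that at each point in question the derivative of $g$ with respect to one of the parameters is a nonzero scalar. On $\Int A_l$ use any $t_s$ with nonzero coefficient. On $O$ use a suitable $t'_m$, recalling that the support of $\phi_m$ meets each $\sigma$-orbit at most once. Now apply Sard's theorem and Fubini's theorem. On each of these open sets $g$ involves only finitely many $\epsilon_s$, so there are countably many conditions in all. For (iii), the value is $\sum a_s\psi_{|s|}(p_l^\pm)t_s$, and $\psi_{|s|}(p_l^\pm)>0$ when $|s|\ne l$.

An element $\g_g\sigma^j$ with $j\ne0$ has no fixed point in $U$. Together with (ii), this shows that $\G_z$ is an effective action of $\Z\wr\Z$ with a free orbit. It also shows that Theorem \ref{local} applies to $O\times\T^2$ and to each component of $\Int A_l\times\T^2$.

\begin{proof}[Proof of Theorem \ref{wreath}]
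Suppose $z\notin\mathcal P$, and choose $b$ with $T(z,b)$ well founded. The function $v_b$ vanishes off $\Omega$ and equals $w_{b|l}$ on $A_l$. At $(x,0)\in I$ its value is $\sum_lu_{b|l}(x,0)e$. A term is nonzero only if $\nu_l\in T(z,b)$ and $x\in C_{\nu_l}$. Such sequences $\nu_l$ are pairwise comparable, so there are finitely many of them. Hence $v_b(x,0)=w_{b|l}(x,0)$ for large $l$, and $\g_{v_b}\in\Inn^\infty(M,\G_z)$. By (ii), $\g_{v_b}$ is not the identity over $A_0$. Since it is the identity over $O$, it is not in $\G_z$.

Now suppose $z\in\mathcal P$, and let $f\in\Inn^0(M,\G_z)$. By Theorem \ref{local} we may assume that $f$ is the identity over $O$. We show that it is the identity over the upper half of $\Omega$. The same argument applies to the lower half and, after conjugating by powers of $\sigma$, to every $\sigma^j\Omega$. This will give $f=\id$, since $U$ is dense in the ball and the orbits outside the ball are points.

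Over the upper half of $A_l$ the map $f$ agrees with an element of $\G_z$. This element fixes the fiber over $p_l^+$ pointwise. By (iii), there are integers $\mu(s)$ such that $f$ is given there by translation by
$$g_l=\sum_{|s|=l}\mu(s)w_s.$$
Let $|s|=l$, and consider the disc in which the upper ball of $\beta_s$ meets $A_l\cap A_{l+1}$. On it $g_l=\mu(s)\beta_se$ and $g_{l+1}=(\mu(s0)+\mu(s1))\beta_se$. These agree modulo $\Z^2$, and $\beta_s$ takes all values in $[0,\eta_s]$ on the disc. Therefore
\begin{equation}\label{additive}
\mu(s)=\mu(s0)+\mu(s1).
\end{equation}
If $|\mu(s)|>1/\eta_s$, then $f$ translates one fiber over the disc by $0$ and another by $e/2$. The diameters of the discs tend to zero and $f$ is uniformly continuous on $\Omega\times\T^2$. So $|\mu(s)|\le1/\eta_s$ for all but finitely many $s$.

Suppose some $\mu(s)$ is nonzero. By \eqref{additive} there is $b\in2^\N$ with $\mu(b|l)\ne0$ for all large $l$. The tree $T(z,b)$ has an infinite branch. Let $x$ lie in all the cubes $C_\nu$ along it, so that $\chi_\nu(x)$ is $1$ for $\nu$ on the branch and $0$ otherwise. For a binary word $r$ put $a_r=\mu(r)\epsilon_r\chi_{\nu_{|r|}}(x)$. These are integers, and $a_{b|l}\ne0$ whenever $l$ is large and $\nu_l$ is on the branch. By \eqref{additive},
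$$g_l(x,2^{-l-1})=\sum_{|r|\le l}a_rc_r\,e.$$
Letting $l\to\infty$, we see that $f$ translates the fiber over $(x,0)$ by $\sum a_rc_r\,e$. This vector is irrational by (i). But every $w_s(x,0)$ is rational, so the elements of $\G_z$ which map a point of this fiber into the fiber translate it by rational vectors. This contradicts $f\in\Inn^0(M,\G_z)$. Hence $\mu=0$, as required.
\end{proof}

\section{Piecewise Linear Groups}

By Theorem \ref{global}, the action of $SL_n(\Z)$ on $\T^n$ is not $C^0$ OE rigid for $n\ge2$. Let $\G_n$ be the group of homeomorphisms of $\T^n$ which agree with elements of $GL_n(\Z)$ on the pieces of a finite cover. Fisher and Whyte ask whether $\G_n$ is finitely generated, and whether it contains every self orbit equivalence of this action.

\begin{theorem}
For $n\ge2$, the group $\G_n$ is not finitely generated and does not contain $\Inn^0(\T^n,SL_n(\Z))$.
\end{theorem}

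\begin{proof}
For $q\ge3$ and $t\in[0,1]$ put
$$\phi_q(t)=\max\{0,\min\{(q+1)t-1,\ 1-(q-1)t\}\}.$$
This is a tent on $[\frac1{q+1},\frac1{q-1}]$, with a peak of height $\frac1q$ at $\frac1q$. The shear $h_q$ which adds $\phi_q(x_1)$ to $x_2$ lies in $\G_n$. The shear by the continuous function $\phi_4+\phi_6+\cdots$ preserves every orbit. Its derivative takes infinitely many values on open sets, so it is not in $\G_n$.

For $f\in\G_n$, let $B(f)$ be the set of points near which $f$ is not given by one matrix. Let $H_N$ be the union of the sets $\{x:N\lambda(x)\in\Z\}$ over all primitive integer forms $\lambda$. It is a union of $GL_n(\Z)$-orbits, so it is $\G_n$-invariant. Since $B(fg)\subset B(g)\cup g\inv B(f)$ and $B(f\inv)=fB(f)$, the $f$ with $B(f)\subset H_N$ form a subgroup $\G_{n,N}$.

Each $B(f)$ lies in finitely many sets $\{x:Ax=A'x\}$ with $A\ne A'$, and a nonzero row of $A-A'$ shows that such a set lies in some $H_N$. So every finite subset of $\G_n$ lies in some $\G_{n,N}$. If $q>N$, then $H_N$ meets the torus $\{x_1=1/q\}\subset B(h_q)$ in a set of measure zero in that torus. Thus $h_q\notin\G_{n,N}$, and all these subgroups are proper.
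\end{proof}

Our methods leave two questions open.

\begin{question}
Does Theorem \ref{complete} hold, for some group, in dimensions two and three?
\end{question}

\begin{question}
Let $\Z$ act topologically freely on a closed manifold $M$, and suppose that no set $\Fix_0(\g)$ with $\g\ne1$ disconnects $M$. Must the action be $C^0$ OE rigid?
\end{question}

\end{document}
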